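# Cosmic censorship in a (dual) collider: a proof of violation and a sharp curvature bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical evolution and the fluid/gravity approximation indicate that holographic models with a singular ground state develop unbounded curvature under boost-invariant expansion. We prove that censorship fails for every smooth boost-invariant initial state, however far from equilibrium. Either the evolution ends at a finite boundary time, or the curvature visible from the boundary is unbounded. The proof covers the whole range of good singularities in these models, including the thermodynamically unstable range, and a large class of other potentials. We also prove, with no symmetry assumed, a sharp lower bound on the curvature of a finite-energy slice in terms of its mean energy density. It shows that no inhomogeneity or instability can keep the curvature bounded while the energy dilutes.

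**1.–Introduction.** The weak cosmic censorship conjecture (WCCC) [1] forbids smooth data from evolving into singularities that distant observers can see. Following [2], we count any region of unbounded curvature as singular. Proven violations, such as Christodoulou's [3], require fine-tuned data. Violations that appear generic, such as black-string pinch-off [4] and the anti-de Sitter (AdS) examples of [5,6], rest on numerical evolution.

Aragonès Fontboté, Mateos, Pérez Martín, van der Schee and Subils [2] found a simple example of the second kind. Their scalar potential behaves as $-e^{4\gamma\phi}$, so the ground state has a good singularity [7] for $\gamma\le2\gamma_c$, where $\gamma_c=1/\sqrt6$. For $\gamma\le\gamma_c$ they evolved several boost-invariant states and continued them hydrodynamically. The horizon curvature grew as $\tau^{4\gamma^2}$, in agreement with the late-time solutions of [8]. This argument relies on local equilibrium, on stability and on asymptotic boost invariance.

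We strengthen it in two directions.

- Theorem 1 bounds the curvature from below in terms of the boundary energy density. It holds at finite energy, without symmetry or equilibrium, and its exponent is optimal.
- Theorem 2 proves the violation for all boost-invariant data and all $0<\gamma\le2\gamma_c$. It locates the large curvature outside the event horizon.

Theorem 1 uses the spinor argument of Witten, Boucher and Townsend [9]. The closest earlier result is that of Faulkner, Horowitz and Roberts [10], who improved the energy bound by optimizing over a family of globally defined superpotentials. We use the members of that family that end at a finite field value. Engelhardt and Nally [11] have used locally defined superpotentials to prove positivity for data of restricted field range. Here a nonzero source turns such a restriction into a positive energy per unit volume. Theorem 2 uses an outgoing null gauge, as in [12], and a time-dependent form of the scaling charge of static black branes [13].

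**2.–Holographic model.** In units of the AdS radius, the action is

$$S=\frac{2}{\ell_p^3}\int d^5x\sqrt{-G}\left(\frac R4-\frac12(\partial\phi)^2+3U\right),\qquad U=w^2-\frac38w_\phi^2 .\tag{1}$$

A subscript $\phi$ denotes a derivative. In the notation of [2], $V=-3U$, $W=-\frac32w$ and $N^2=4\pi^2/\ell_p^3$. We assume that $w$ is smooth and even, and that

$$w=1+\tfrac13\phi^2+O(\phi^4),\qquad U_\phi>0\ \text{ for }\phi>0,\qquad U\to\infty\ \text{ as }\phi\to\infty .\tag{2}$$

Then $U,w\ge1$, and $w_\phi>0$ for $\phi>0$. The model of [2] is

$$w=1+\frac{\sinh^2\gamma\phi}{3\gamma^2},\qquad U=1+\frac{\sinh^2\gamma\phi}{2\gamma^2}+\frac{2-3\gamma^2}{18\gamma^4}\sinh^4\gamma\phi .\tag{3}$$

It satisfies (2) for $0<\gamma\le2\gamma_c$. The value $\gamma=1/\sqrt3>\gamma_c$ gives the one-scalar GPPZ truncation of maximal supergravity [14]. Polynomial models such as $w=1+\phi^2/3$ also satisfy (2).

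The Einstein equations are $R_{MN}=2\partial_M\phi\,\partial_N\phi-4UG_{MN}$, so

$$\mathcal R\equiv(R_{MN}R^{MN})^{1/2}=\left[\big(2(\partial\phi)^2-4U\big)^2+64U^2\right]^{1/2}\ge8U .\tag{4}$$

A large scalar therefore always means a large curvature.

The ground state is $ds^2=e^{2A(z)}(dz^2+\eta_{\mu\nu}dx^\mu dx^\nu)$, with

$$\frac{dA}{dz}=-we^{A},\qquad\frac{d\phi}{dA}=-g,\qquad g\equiv\frac{3w_\phi}{2w}.\tag{5}$$

Near the boundary $e^A=z^{-1}+O(z)$ and $\phi=\Lambda z+O(z^3)$, where $\Lambda>0$ is the constant source.

We consider smooth solutions with this source and the usual Fefferman–Graham expansion [15], which may be differentiated term by term. Where the boundary is flat, they differ from (5) by $O(z^3)$ in $\phi$ and by relative $O(z^4)$ in the metric. We do not assume that the expansion is uniform at late times.

**3.–Energy bound.** Given $\Phi>0$, let $\tilde w$ be the even solution of $\tilde w^2-\frac38\tilde w_\phi^2=U$ on $[-\Phi,\Phi]$ that increases on $[0,\Phi]$ and has $\tilde w(\Phi)=\sqrt{U(\Phi)}$. In the Supplemental Material (SM) we construct it and show that

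$$w-\tilde w=c(\Phi)\,\phi^4+O(\phi^6),\tag{6}$$

where $c$ is positive and non-increasing. For the model (3) with $\gamma<2\gamma_c$,

$$c(\Phi)\asymp U(\Phi)^{-1/p}\ \text{ as }\Phi\to\infty,\qquad p=\frac{6\gamma^2}{2-3\gamma^2}.\tag{7}$$

Let the boundary be a flat, static three-torus of volume $\mathcal V$ during some time interval. Let $\mathcal S$ be a connected spacelike slice made of a compact piece and one asymptotic end, which lies at a constant time in that interval. We require the periodic spin structure of the torus to extend over $\mathcal S$, as it does for the black-brane topology. The slice may have an inner boundary with outward null expansion $\theta_+\le0$.

The energy, in the scheme of [2] in which that of the ground state vanishes, is

$$E=\ell_p^{-3}\lim_{z\to0}\oint e^A(3w-k),\tag{8}$$

where $k$ is the mean curvature of the constant-$z$ torus in $\mathcal S$. Write $\bar{\mathcal E}=E/\mathcal V$.

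**Theorem 1.** *If $|\phi|\le\Phi$ on $\mathcal S$, then*

$$\bar{\mathcal E}\ge\frac{3N^2}{4\pi^2}\,c(\Phi)\,\Lambda^4,\tag{9}$$

*and the constant is optimal. In the model (3) with $\gamma<2\gamma_c$, there is a $C_\gamma>0$ such that every such slice satisfies*

$$\sup_{\mathcal S}\mathcal R\ge C_\gamma\left(\frac{N^2\Lambda^4}{\bar{\mathcal E}}\right)^{p},\tag{10}$$

*and the exponent is optimal.*

*Proof.* Define $\hat\nabla_i=\nabla_i-\frac12\tilde w(\phi)\Gamma_i$ along $\mathcal S$, and $\mathcal B^i=-\mathrm{Re}\,\epsilon^\dagger\Gamma^{ij}\hat\nabla_j\epsilon$. The constraints give the identity [9]

$$\mathrm{div}\,\mathcal B=|\hat\nabla\epsilon|^2-|\Gamma^i\hat\nabla_i\epsilon|^2+\tfrac12\left|\left(\Gamma^M\partial_M\phi+\tfrac32\tilde w_\phi\right)\epsilon\right|^2 .\tag{11}$$

It is local, so $\tilde w$ is needed only at the field values attained on $\mathcal S$.

Let $\nu$ be the outward radial direction and $\eta$ a constant unit spinor with $\Gamma^\nu\eta=\eta$. In the SM we solve $\Gamma^i\hat\nabla_i\epsilon=0$ with $\epsilon\to e^{A/2}\eta$ and check the sign of the inner boundary term. The flux of $\mathcal B$ at infinity is then non-negative. Averaged over the two independent choices of $\eta$, it is

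$$\tfrac12\lim\oint e^A(3\tilde w-k)=\tfrac12\left[\ell_p^3E-3c(\Phi)\Lambda^4\mathcal V\right].$$

This proves (9). Taking $\Phi=\max_{\mathcal S}|\phi|$ and using (4), (7) and the monotonicity of $c$ gives (10).

For optimality, take time-symmetric data $d\rho^2/h^2+e^{2\rho}d\vec x^2$. The constraint is linear in $h^2$:

$$(h^2)'=4(U-h^2)-\tfrac23h^2\phi'^2 .$$

Follow $\phi'=-3\tilde w_\phi/2\tilde w$ inwards until $\phi=\Phi$, which happens at finite $\rho$, and keep $\phi$ constant from there on. Then $h=\tilde w(\phi)$ solves the constraint and saturates (9). Now smooth the junction and subtract from $h^2$ a small positive solution of the homogeneous equation. This produces a minimal inner boundary at arbitrarily small cost in energy. These data have $\sup\mathcal R\asymp U(\Phi)$. ∎

**4.–Time evolution.** We now take the boundary metric $-d\tau^2+\tau^2dy^2+d\vec x_\perp^2$ and impose the symmetries of [2]: boosts, and translations and rotations of $\vec x_\perp$. Data are given on an ingoing null slice that leaves the boundary at $\tau_i>0$ and ends on a trapped or marginally trapped symmetry orbit.

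We call the evolution *global* if, for every $u>\tau_i$, the outgoing radial ray that reaches the boundary at $\tau=u$ can be traced back to the initial slice through a smooth solution. These rays sweep out the *visible region*.

Set

$$H=\frac1{3u},\qquad r=e^\rho,\qquad\Sigma=u^{1/3}r ,$$

and write the metric in this region as

$$ds^2=-r^2nf\,du^2-2rn\,du\,d\log\Sigma+\Sigma^2\left(e^{-2B}dy^2+e^Bd\vec x_\perp^2\right),\tag{12}$$

with $n,f\to1$ at the boundary. This gauge cannot break down. By Raychaudhuri's equation, $\Sigma$ is concave in the affine parameter along both radial null directions. It diverges at the boundary, so it increases strictly towards the boundary along both. Hence

$$h^2\equiv|\nabla\log\Sigma|^2=f/n>0 .$$

Later rays start at smaller $\Sigma$ on the initial slice. Every range $r\ge r_0>0$ is therefore covered once $u$ is large.

Let a prime denote $\partial_\rho$, and let $D=\partial_u-H\partial_\rho$ be the time derivative at fixed $\Sigma$. Write $X=(\phi,B)$, with the inner product defined by $|X|^2=\frac23\phi^2+\frac12B^2$, and set $v=DX/(rf)$. The field equations are

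$$n'=|X'|^2n,\qquad f'=4(Un-f),\tag{13}$$

$$(r^4fX')'=r^3D(2X'+3X)-3r^4n\,(U_\phi,0),\tag{14}$$

$$D\log h^2=2\,DX\cdot(v-X').\tag{15}$$

Two identities follow. From (13), the mass function $m=r^4(nw^2-f)$ obeys

$$m'=r^4nw^2|\Psi|^2,\qquad\Psi=X'+(g,0).\tag{16}$$

Taking the product of (14) with $2X'$ and using (13) and (15), we find that $\mathcal H=r^4(f'+f|X'|^2)$ obeys

$$\mathcal H'=6r^4f|v|^2+r^3Dq,\qquad q=2|X'|^2-3\log h^2 .\tag{17}$$

On a static black brane $\mathcal H$ is constant and proportional to the enthalpy density $\mathcal E+\mathcal P$.

The ground state, denoted by a subscript $0$, takes the form (12) with $u=\tau+z$ and $r=e^A(1-3Hz)^{1/3}$. For $r\ge r_0$ and large $u$, the functions $\phi_0$, $B_0+\frac23\log u$, $n_0$ and $f_0$ are smooth in $(1/r,H)$. They satisfy $n_0,f_0=1+O(r^{-2})$ and

$$\begin{aligned}
\phi_0&=\frac\Lambda r-\frac{\Lambda H}{r^2}+O(r^{-3}),& B_0&=-\frac23\log u+\frac{2H}r+\frac{H^2}{r^2}+O(Hr^{-3}),\\
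v_0&=\Big(0,-\frac{2H}r\Big)+O(Hr^{-2}),&\Psi_0&=\Big(\frac{\Lambda H}{r^2},-\frac{2H}r-\frac{2H^2}{r^2}\Big)+O(Hr^{-3}).
\end{aligned}\tag{18}$$

Suppose now that $\phi$ is bounded in the visible region. Equation (13) gives $n\le1$ and $(h^2)'\le4(U-h^2)$. Integrating outwards from the initial slice, we obtain a constant $Q\ge1$ with

$$0<f\le h^2\le Q .\tag{19}$$

**Lemma.** *If the evolution is global and $\phi$ is bounded in the visible region, there are times $u_l\to\infty$ along which*

$$\mathcal K\equiv\int_{\rho_0}^\infty r^4f|v-v_0|^2d\rho\to0\quad\text{for every }\rho_0,\tag{20}$$

$$\limsup\mathcal I\le0,\qquad\mathcal I\equiv\int_0^\infty r^{-4}\mathcal H\,d\rho=1-f|_{\rho=0}+\int_0^\infty f|X'|^2d\rho .\tag{21}$$

The proof is in the SM. Its physical content is that the expansion removes energy at a rate $(\mathcal E+\mathcal P_\parallel)/\tau$, while $\int d\tau/\tau$ diverges. The enthalpy therefore cannot stay above a positive constant. By (17), neither can the bulk kinetic energy.

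**5.–Large curvature.** The Lemma leads to our main result.

**Theorem 2.** *Assume (2). For every smooth set of boost-invariant initial data as above, either the evolution is not global, or $R_{MN}R^{MN}$ is unbounded in the visible region.*

*Proof.* Suppose that the evolution is global and the curvature is bounded. By (4), $\phi$ is bounded, so the Lemma applies. We work at the times $u_l$ and regard all fields as functions of $\rho$. With $\Pi=X'-2v$, Eq. (14) becomes

$$X'=\Pi+2v,\qquad\Pi'=-\frac{4U\Pi+3(U_\phi,0)}{h^2}-3v .\tag{22}$$

Together with (13), this is a system of ordinary differential equations for $(\phi,\Pi,n,f)$ with forcing $v$.

*A static limit exists.* By (21), $f(0)\ge\frac12$ for large $l$, so $n(0)\ge1/(2Q)$. Since $n$ increases and $f'\ge4(n-f)$, we have $n,f\ge1/(2Q)$ for all $\rho\ge0$. Then (21) bounds $\int_0^\infty|X'|^2$, and (20) and (22) bound $\Pi(0)$.

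Pass to a subsequence along which the data at $\rho=0$ converge. By (20), $v\to0$ in $L^2$ on any bounded interval where $f$ stays away from zero. By continuous dependence, the fields converge locally uniformly to a solution with $v=0$, on its maximal interval with $n,f>0$. This interval contains $[0,\infty)$. The limit has bounded $\phi$, obeys (19) and has constant $\mathcal H$. By Fatou's lemma,

$$1-f(0)+\int_0^\infty f|\Pi|^2d\rho\le0 .\tag{23}$$

*The limit is pure AdS.* On $[0,\infty)$, Eq. (22) makes $\Pi$ bounded, and $\Pi$ and $\Pi'$ uniformly continuous. Since $\Pi$ is square integrable, both tend to zero. Hence $U_\phi\to0$, so $\phi\to0$ by (2), and $h\to1$ by (13). Thus $f(\infty)=n(\infty)\le1$, and (23) gives

$$\tfrac14\mathcal H=f(\infty)-f(0)+\int_0^\infty f|\Pi|^2d\rho\le0 .$$

It follows that $-4f\le f'\le-f|\Pi|^2$ everywhere. Going inwards, $f$ and $n\ge f/Q$ stay away from zero, and $|\Pi|\le2$. The limit therefore extends to $\rho=-\infty$ with $r^{-4}\mathcal H$ bounded. This forces $\mathcal H=0$, so that

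$$(\log h^2)'=-2|\Pi|^2,\qquad4(h^2-U)=h^2|\Pi|^2 .$$

Since $h$ is bounded, $\Pi$ is also square integrable at $-\infty$. As before, $\Pi,\phi\to0$ there, and so $h\to1$. A monotonic function with equal limits is constant. Hence $h\equiv1$, $\Pi\equiv0$ and $\phi\equiv0$.

*This contradicts $\Lambda\ne0$.* At the times $u_l$, the vector $Z=(\phi,\Pi,h^2-1)$ satisfies $Z(0)\to0$ and

$$Z'=\mathsf AZ+O(|Z|^2+|v|+|v|^2),$$

where $\mathsf A$ is a constant matrix with eigenvalues $-1,-3,-4,-4$. By (18), (20) and the lower bound on $f$,

$$\int_0^\infty\left[r^{1/2}(|v|+|v|^2)+r|v^\phi|\right]d\rho\to0 .$$

Variation of constants then gives $\sup_{\rho\ge0}r^{1/2}|Z|\to0$.

Consequently $(\phi,\Pi^\phi)$ solves a linear system with forcing $O(v^\phi)$. Its matrix differs by the integrable amount $O(r^{-1/2})$ from a constant matrix with eigenvalues $-1,-3$. Gronwall's inequality gives $\sup_{\rho\ge0}r|\phi|\to0$ as $l\to\infty$. But $r\phi\to\Lambda$ at the boundary at every time, a contradiction. ∎

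Both alternatives in Theorem 2 violate the WCCC. In the second, the region of large curvature is macroscopic. It consists of whole symmetry orbits, on which $\Sigma$ exceeds its value on the initial trapped surface.

**6.–Sensitivity to initial conditions.** Theorem 2 has no exceptional data within its symmetry class. It also holds when $y$ and $\vec x_\perp$ are periodic, which leaves the boundary flat and makes the total energy finite.

Theorem 1 controls data with no symmetry. Let a boundary torus expand in any manner, with pauses around times $t_l$ during which it is flat and static. Let $E_l$ and $\mathcal V_l$ be the energy and volume at $t_l$. Take any smooth data on a spacelike slice $\mathcal S_0\cong T^3\times[0,\infty)$ with an outer trapped inner boundary. Suppose that their globally hyperbolic evolution exists for all boundary times.

**Corollary.** *If $\liminf E_l/\mathcal V_l=0$, the curvature visible from the boundary is unbounded. In the model (3) with $\gamma<2\gamma_c$, the curvature visible by the end of the $l$-th pause obeys (10), whenever the right-hand side of (10) exceeds $\sup_{\mathcal S_0}\mathcal R$.*

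*Proof.* Let $\Omega$ be the union of a thin, causally convex neighbourhood of $\mathcal S_0$ with the part of its future that is visible before the pause ends. This set is globally hyperbolic.

The inner boundary is trapped and hence invisible [16]. A collar of it in $\mathcal S_0$ is therefore causally unrelated to a collar of the conformal boundary at time $t_l$. Compact acausal spacelike hypersurfaces extend to smooth spacelike Cauchy slices [17]. So the two collars lie on one such slice of $\Omega$, which is diffeomorphic to $\mathcal S_0$.

Apply Theorem 1 to this slice. Once the value of $|\phi|$ or $\mathcal R$ that it requires exceeds the initial maximum, that value must occur in the visible part of $\Omega$. ∎

Bounded curvature thus requires the energy to grow at least in proportion to the volume, as vacuum energy does. If instead $E_l\lesssim\mathcal V_l^{-\omega}$ with $\omega>-1$, as for a fluid with $\mathcal P=\omega\mathcal E$, then $\mathcal R\gtrsim\mathcal V_l^{(1+\omega)p}$. The equilibrium value $\omega=\frac13-2\gamma^2$ gives $\mathcal V_l^{4\gamma^2}$. The growth found in [2,8] is therefore the slowest that any geometry can have at that rate of dilution.

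**7.–Discussion.** The violation proposed in [2] does not depend on hydrodynamization, on thermodynamic stability or on an exponential potential. Within the class (2), it follows from the absence of a second critical point at which the scalar could stop.

The range $\gamma>\gamma_c$ also changes the order of events at finite $N$. The curvature is Planckian when $\mathcal R\sim N^{4/3}$. By (10), this must have happened by the time that

$$\bar{\mathcal E}\sim\Lambda^4N^{4(6\gamma^2-1)/(9\gamma^2)} .$$

For $\gamma\le\gamma_c$ this is at most of order $N^0$, as noted in [2]. For $\gamma_c<\gamma<2\gamma_c$ it is a positive power of $N$, equal to $N^{4/3}$ in the GPPZ model. Homogeneous low-energy branes are unstable in this range, but (10) applies whatever the instability produces. These statements concern the five-dimensional theory (1). In a string embedding, other fields or stringy effects may intervene earlier.

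Three points remain open. Theorem 2 gives no growth rate. Without symmetry, dilution is a hypothesis on the boundary energy that we have not derived, and Theorem 1 applies only while the expansion is paused. Finally, we have not shown that a singularity forms in finite time.

## SUPPLEMENTAL MATERIAL

### Superpotentials on a finite range

Write $\tilde w=\sqrt U\cosh\xi$ and $\tilde w_\phi=\sqrt{8U/3}\,\sinh\xi$. Then

$$\xi_\phi=\sqrt{\tfrac83}-\frac{U_\phi}{2U}\coth\xi,\qquad\xi(\Phi)=0 .$$

The equation for $\phi(\xi)$ is regular at the starting point. As $\phi$ decreases towards zero, $\xi$ stays positive because $U_\phi>0$. It cannot cross the solution that corresponds to $w$. Hence $\tilde w$ exists on $(0,\Phi]$, with $1\le\tilde w<w$ and $0\le\tilde w_\phi<w_\phi$, and its even extension is $C^1$.

The difference $\Delta=w-\tilde w$ obeys

$$(\log\Delta)_\phi=\frac83\,\frac{w+\tilde w}{w_\phi+\tilde w_\phi}\ge\frac8{3w_\phi}=\frac4\phi+O(\phi).\tag{24}$$

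Thus $\Delta=O(\phi^4)$, and then $\Delta_\phi=O(\phi^3)$. Substituting back gives $(\log\Delta)_\phi=4/\phi+O(\phi)$, which proves (6) with $c>0$. Solutions with different $\Phi$ do not cross, so $c$ is non-increasing.

To estimate $c$, define $\zeta$ by $(\log\zeta)_\phi=8w/(3w_\phi)$, with $\zeta/\phi^4\to1$ at the origin. Set

$$t=\Delta_\phi/w_\phi\in(0,1],\qquad d=\Delta/w\in(0,1),\qquad\kappa=8w^2/(3w_\phi^2)>1 .$$

Equation (24) says that $t(2-t)=\kappa d(2-d)$, so $d\le t\le2\kappa d$. It also gives

$$\frac{(\log\Delta)_\phi}{(\log\zeta)_\phi}=\frac{2-d}{2-t}\in[1,\,1+2\kappa d].$$

Therefore $0\le-(\zeta/\Delta)_\phi\le2\kappa\zeta_\phi/w$. At $\phi=\Phi$ we have $t=1$, so $1\le1/d\le2\kappa$. Integrating,

$$\frac{\zeta}{w}\bigg|_\Phi\le\frac1{c(\Phi)}\le\frac{2\kappa\zeta}{w}\bigg|_\Phi+\int_0^\Phi\frac{2\kappa\zeta_\phi}w\,d\phi .$$

For the model (3),

$$\zeta=\gamma^{-4}\tanh^4(\gamma\phi)\,(\cosh\gamma\phi)^{4/(3\gamma^2)},\qquad\kappa\to\frac2{3\gamma^2}\ \text{ as }\phi\to\infty.$$

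If $\gamma<2\gamma_c$, both bounds on $1/c$ grow as $e^{(4/(3\gamma)-2\gamma)\Phi}$, while $U\asymp e^{4\gamma\Phi}$. This proves (7).

### The spinor argument

Let $K_{ij}$ be the extrinsic curvature of $\mathcal S$. Consider a hypersurface of $\mathcal S$ with normal $\nu$ pointing towards infinity, tangent indices $a$ and intrinsic spin connection $\mathcal D_a$. On it,

$$\mathcal B^\nu=\mathrm{Re}\,\epsilon^\dagger\left[-\Gamma^\nu\Gamma^a\mathcal D_a-\tfrac12k-\tfrac12K^a{}_a\Gamma^\nu\Gamma^0+\tfrac12K_{a\nu}\Gamma^a\Gamma^0+\tfrac32\tilde w\,\Gamma^\nu\right]\epsilon .\tag{25}$$

On the inner boundary we impose $\Gamma^\nu\Gamma^0\epsilon=\epsilon$ [18]. The first, fourth and fifth terms anticommute with $\Gamma^\nu\Gamma^0$ and drop out. This leaves $\mathcal B^\nu=-\frac12\theta_+|\epsilon|^2\ge0$.

Let $\epsilon_0=e^{A/2}\eta$, cut off away from the asymptotic end. For this spinor the first and third terms of (25) vanish, and the fourth averages to zero over $\eta$. This gives the flux used in Sec. 3. The spinor $e^{A/2}\eta$ is a Killing spinor of (5), and $\tilde w-w=O(z^4)$. Hence $\hat\nabla\epsilon_0=O(z^{7/2})$, which is square integrable.

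For compactly supported $\chi$ obeying the boundary condition, (11) gives

$$\oint_\infty\mathcal B^\nu[\epsilon_0]\ge\|\hat\nabla(\epsilon_0+\chi)\|^2-\|\Gamma^i\hat\nabla_i(\epsilon_0+\chi)\|^2 .\tag{26}$$

By continuity this extends to $\chi$ in the Sobolev space $W^{1,2}$. It remains to choose $\chi$ so that the last term vanishes.

Setting $\epsilon_0=0$ in (26) and integrating by parts,

$$\|\Gamma^i\hat\nabla_i\chi\|^2\ge\|\hat\nabla\chi\|^2=\int_{\mathcal S}\left(|\nabla\chi|^2+\tilde w^2|\chi|^2+\tfrac12\partial_i\tilde w\,\chi^\dagger\Gamma^i\chi\right).$$

Since $K_{ij}$ and $\partial_i\tilde w$ decay at infinity, the right-hand side controls the $W^{1,2}$ norm up to an $L^2$ norm on a compact set. A nonzero $\hat\nabla$-parallel spinor decays no faster than $z^{1/2}$ and is not in $L^2$. Rellich's lemma therefore removes the compact term. So $\Gamma^i\hat\nabla_i$ is injective with closed range.

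The boundary condition is elliptic, so weak solutions of the adjoint problem are regular [19]. Up to a sign, the adjoint is the same operator with $\tilde w\to-\tilde w$ and the same boundary condition. The same estimate shows that it is injective. Hence $\Gamma^i\hat\nabla_i$ maps onto $L^2$, and the required $\chi$ exists.

### Proof of the Lemma

Fix $r_0=e^{\rho_0}$ with $\alpha\equiv r_0^2\le\frac12$, and take $u$ large. Integrals run over $\rho\ge\rho_0$ with measure $d\rho$. Constants $C$ may depend on $r_0$ and on the solution, but not on $u$. A dot denotes $d/du$, so $\dot H=-3H^2$.

Let $\delta$ denote the difference from the ground state at equal $(u,r)$, and write $\psi=\delta X=(\varphi,b)$.

*Energy balance.* At infinity $\varphi\sim\varphi_3r^{-3}$ and $b\sim b_4r^{-4}$. Let $M=\delta m|_\infty$, which is proportional to the boundary energy density. Equation (13) and the definition of $m$ give

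$$r^4\delta n\to-\Lambda\varphi_3,\qquad r^4\delta f\to\tfrac13\Lambda\varphi_3-M,\qquad\delta\mathcal H\to4M+\tfrac83\Lambda\varphi_3 .$$

By (15), $D(w^2-h^2)=2DX\cdot[w^2(g,0)+h^2(X'-v)]$. Its difference from the ground state at order $r^{-4}$ is

$$\dot M+4HM=-\tfrac83H\Lambda\varphi_3+8Hb_4 .$$

This can be written as

$$\dot M=-H\,\delta\mathcal J|_\infty,\qquad\mathcal J=\theta\mathcal H+r^4f(\sigma B'+\lambda\phi'),\tag{27}$$

where we choose the weights

$$\theta=1-\alpha\min(1,r^{-4}),\qquad\sigma=2\Big(1+\frac{3H}r\Big)^2,\qquad\lambda=-\frac{8\Lambda H}{r^2}.$$

Their subleading terms do not affect (27), but they produce cancellations below.

*Error terms.* Define

$$I_3=1+\int r^3|\psi'|^2,\qquad I_4=\int r^4nw^2|\delta\Psi|^2,\qquad\mathcal N=1+I_4+HI_3 .$$

We write $\simeq$ for equality up to $O(H^{1/5}\mathcal N)$. In particular $HI_3^{4/5}\simeq0$.

The Cauchy–Schwarz inequality gives $|\psi|\le Cr^{-3/2}I_3^{1/2}$ and $\int r|\psi'|\le CI_3^{1/2}$. Integrate the first equation in (13) from infinity and the second from $\rho_0$. Since $\phi$, $n$, $f$ and $h$ are bounded, we find

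$$|\delta n|+|\delta f|+|\delta h^2|+|\delta w^2|+|\delta U|+\varphi^2\le C\mu,\qquad\mu=\min(1,I_3r^{-5/2}).\tag{28}$$

Note that $\int r^2\mu\le CI_3^{4/5}$.

Next choose $\phi_*>0$ with $|g_\phi|\le\frac32$ on $[-\phi_*,\phi_*]$. Choose a constant $r_1\ge1$ beyond which $|\phi_0|\le\phi_*/2$ and $n_0\ge\frac34$. Let $r_*\ge r_1$ be the smallest radius beyond which $|\phi|\le\phi_*$ and $n\ge\frac12$.

For $r\ge r_*$ we have $b'=\delta\Psi^B$ and $|\varphi'|\le\frac32|\varphi|+|\delta\Psi^\phi|$. Since $\varphi=O(r^{-3})$,

$$|\varphi(\rho)|\le\int_\rho^\infty e^{3(\bar\rho-\rho)/2}|\delta\Psi^\phi|\,d\bar\rho .$$

The Cauchy–Schwarz and Young inequalities then give

$$r_*^4\varphi(r_*)^2+\int_{r\ge r_*}r^4(\varphi^2+|\psi'|^2)\le CI_4 .$$

If $r_*>r_1$, then either $|\varphi(r_*)|\ge\phi_*/2$ or $n(r_*)=\frac12$. In the second case (13) bounds $\int_{r\ge r_*}|\psi'|^2$ below by a positive constant. In all cases $r_*^4\le C\mathcal N$.

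Splitting the integrals at $r_*$, we obtain

$$\int r^3\varphi^2\le C(r_*^3+I_4),\qquad\int r^3\mu(|\varphi|+|\psi'|)\le C\left(r_*^3+r_*^{3/2}I_3^{1/2}+I_4^{1/2}I_3^{2/5}\right).$$

Altogether,

$$H\left[1+|\psi(\rho_0)|+\int\Big(r|\psi|+r|\psi'|+r^2\mu+r^3\varphi^2+r^3\mu(|\varphi|+|\psi'|)\Big)\right]\simeq0 .\tag{29}$$

*A modified energy.* Use (14), (17) and the exact relation

$$\delta(f|v|^2)=f|\delta v|^2+2r^{-1}v_0\cdot D\psi-|v_0|^2\delta f .$$

They give

$$\delta\mathcal J'=6\theta r^4f|\delta v|^2+\theta'\delta\mathcal H+r^3Dj+s,\tag{30}$$

where

$$\begin{aligned}
j={}&\theta\,\delta q+12\theta\,v_0\cdot\psi+\sigma(2b'+3b)+\lambda(2\varphi'+3\varphi),\\
s={}&r^4\delta\big[\sigma'fB'+\lambda'f\phi'-3\lambda nU_\phi\big]-6\theta r^4|v_0|^2\delta f+H\theta'r^3\delta q\\
&-r^3\big[12\psi\cdot D(\theta v_0)+(2b'+3b)D\sigma+(2\varphi'+3\varphi)D\lambda\big].
\end{aligned}$$

At each time $r^3j$ and $s$ are $O(1/r)$, so they are integrable. Set $P=\int r^3j$ and $\mathcal F=M+HP$. Then $\int r^3Dj=\dot P+3HP+Hr_0^3j(\rho_0)$, and (27) and (30) give

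$$\dot{\mathcal F}=-H\left[\int\big(6\theta r^4f|\delta v|^2+\theta'\delta\mathcal H\big)+6HP+\int s+\big(\delta\mathcal J+Hr^3j\big)_{\rho_0}\right].\tag{31}$$

*Cancellation of the linear terms.* Three integrals are not controlled by (29):

$$a_1=\Lambda H\int r^2\varphi,\qquad a_2=H\int r^3b,\qquad a_3=H^2\int r^2b .$$

We extract them by inserting (18) and integrating by parts. By (28), we may use the following expansions:

- $n$, $f$, $h^2$ and $w^2$ equal $1+O(\mu+r^{-2})$.
- $\delta g$ and $\delta U_\phi$ equal $\varphi\,[1+O(\mu+r^{-2})]$.
- $\delta U=\Lambda\varphi/r+O(r^{-2}|\varphi|+\varphi^2)$.

Every remainder is then of a type listed in (29).

From (16),

$$\begin{aligned}M&\simeq\delta m(\rho_0)+I_4+\int\left[\tfrac43\Lambda Hr^2(\varphi'+\varphi)-(2Hr^3+2H^2r^2)b'\right]\\&\simeq\delta m(\rho_0)+I_4-\tfrac43a_1+6a_2+4a_3 .\end{aligned}\tag{32}$$

For $P$, first note that $2H\int r^3X_0'\cdot\psi'\simeq\frac83a_1+4a_3$. Next, (13) gives $(r^4h^2)'=r^4(4U-h^2|X'|^2)$. Integrating its difference against $1/r$,

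$$-H\int r^3\delta h^2\simeq H\int r^3h^2|\psi'|^2-\tfrac43a_1+4a_3 .$$

Also $-\delta\log h^2+\delta h^2/h_0^2\ge0$ by convexity, and $\theta\ge\frac12$. Hence

$$H\int r^3\theta\,\delta q\simeq HP_++\tfrac43a_1+20a_3,$$

where $P_+\ge I_3-1$ collects the non-negative terms. The second term of $j$ contributes $-12a_3$ to $HP$, the third contributes $-6a_2-12a_3$, and the fourth is negligible. Therefore

$$HP\simeq HP_++\tfrac43a_1-6a_2-4a_3 .\tag{33}$$

For $s$, we use $D(\theta v_0)=(0,4H^2/r)+O(H^2r^{-2})$ and $D\sigma=-24H^2/r+O(H^3r^{-2})$. The contributions to $\int s$ are:

| Terms containing | Contribution |
|---|---|
| $\sigma'$ | $36a_2+72a_3$ |
| $\lambda'$ and $\lambda nU_\phi$ | $-8a_1$ |
| $D(\theta v_0)$ | $-24a_3$ |
| $D\sigma$ | $-24a_3$ |

The term $H\theta'r^3\delta q$ is at least $-CH/r$, because $q\ge-3\log Q$. The remaining terms are negligible. Thus

$$\int s\ge-8a_1+36a_2+24a_3-CH^{1/5}\mathcal N .\tag{34}$$

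By (32)–(34), all three $a_i$ cancel both in $\mathcal F$ and in $6HP+\int s$. Since $\delta m(\rho_0)$ is bounded, for large $u$ we obtain

$$\mathcal F\ge\tfrac12\mathcal N-C,\qquad6HP+\int s\ge-CH^{1/5}\mathcal N .\tag{35}$$

*Conclusion.* At $\rho_0$, complete the squares in $X'$ and use $f'\ge-4f$. This gives

$$\mathcal J\ge-8Qr_0^4-CH,\qquad j\ge-C(1+|\psi|).$$

The ground-state values of $\mathcal J(\rho_0)$ and $\mathcal I$ are $O(H)$, because $\mathcal H_0$ and $B_0'$ vanish at $H=0$. Finally, $\int\theta'\mathcal H=4\alpha\mathcal I$. Equation (31) becomes

$$\dot{\mathcal F}\le-H\left(3\mathcal K+4\alpha\mathcal I-8Q\alpha^2\right)+CH^{6/5}\mathcal N .\tag{36}$$

We have $\mathcal K\ge0$ and $\mathcal I\ge-Q$, and $H^{6/5}$ is integrable in $u$. Gronwall's inequality and (35) therefore give $\mathcal N=O(\log u)$. So the last term of (36) is integrable. Since $\mathcal F$ is bounded below and $\int H\,du$ diverges,

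$$\liminf_{u\to\infty}\,(3\mathcal K+4\alpha\mathcal I)\le8Q\alpha^2 .$$

The constant $Q$ does not depend on $r_0$. Take $\alpha_l\to0$, and choose $u_l\to\infty$ with $3\mathcal K+4\alpha_l\mathcal I\le9Q\alpha_l^2$, where $\mathcal K$ is evaluated with $r_0=\sqrt{\alpha_l}$. Then

$$\mathcal I\le\tfrac94Q\alpha_l,\qquad3\mathcal K\le9Q\alpha_l^2+4Q\alpha_l .$$

Since $\mathcal K$ decreases as $\rho_0$ increases, these imply (20) and (21). ∎
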